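\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\divr}{div}

\begin{document}

\title{Short proofs for the stationary McKean--Vlasov equation on a sphere and other compact Riemannian manifolds}
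\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Shalova and Schlichting on the stationary McKean--Vlasov equation. On a sphere, a change of unknown reduces the bifurcation theorem to one application of the implicit function theorem with a diagonal derivative. The discontinuous phase transition follows from one elementary inequality between interaction energy and entropy, under a slightly weaker resonance condition. On a compact manifold, we obtain uniqueness from Bochner's formula and a variance bound, without optimal transport.
\end{abstract}

\tableofcontents

\section{Introduction}

The McKean--Vlasov equation describes a large population of diffusing particles with pairwise interaction. When the particles are orientations, as in models of liquid crystals or of transformers, the state space is a sphere. In this paper we consider the stationary equation
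\begin{equation}\label{eq:mv}
\gamma^{-1}\Delta\rho+\divr(\rho\nabla K\rho)=0,
\qquad (Kf)(x):=\int_\M W(x,y)f(y)\,dm(y),
\end{equation}
on a compact connected Riemannian manifold $\M$ without boundary. Here $m$ is the volume measure normalized to mass one, $\gamma>0$ is the inverse temperature, and the kernel $W$ is always continuous and symmetric. We identify a probability measure with its density with respect to $m$, so the uniform state is $\rho=1$. The norms $\|\cdot\|_p$ and the scalar product $\langle\cdot,\cdot\rangle$ also refer to $m$.

The free energy associated with \eqref{eq:mv} is $\F_\gamma=\gamma^{-1}\E+\I$, where
\[
\E(\rho)=\int\rho\log\rho\,dm,\qquad \I(\rho)=\frac12\iint W\,d\rho\,d\rho,
\]
and $\E=+\infty$ on measures without a density. We call a probability density $\rho$ a \emph{Gibbs state} if
\begin{equation}\label{eq:gibbs}
\rho=\frac{e^{-\gamma K\rho}}{\int e^{-\gamma K\rho}\,dm}.
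\end{equation}
Gibbs states are continuous and strictly positive.

Shalova and Schlichting \cite{SS} proved three main theorems about \eqref{eq:mv}: existence and uniqueness on $\M$, bifurcation from the uniform state on a sphere, and a criterion for a discontinuous phase transition. We give a simpler proof of each. We use no result of \cite{SS}, no bifurcation theorem, no earlier criterion for phase transitions and no optimal transport. The textbook facts that we need are stated where they are used.

\subsection{Main results}

\paragraph{Compact Riemannian manifold.}
Uniqueness requires a lower bound on the second derivative of the kernel: for some $\alpha\in\R$ and every geodesic $c$ of $\M\times\M$,
\begin{equation}\label{eq:semiconvex}
\liminf_{t\to0}\frac{W(c(t))+W(c(-t))-2W(c(0))}{t^2}\ \ge\ \alpha|\dot c(0)|^2 .
\end{equation}
For a twice differentiable kernel this reads $\Hess W\ge\alpha$. The first result is \cite[Theorem 1.1]{SS}, including the non-smooth case mentioned after it. As in \cite{SS}, weak solutions are defined for $W\in H^1(\M\times\M)$; see Definition~\ref{def:weak}.

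\begin{theorem}[Existence and uniqueness]\label{th:manifold}
For every $\gamma>0$ the free energy has a minimizer, and every minimizer is a Gibbs state. If $W\in H^1$, every Gibbs state lies in $H^1(\M)$ and is a weak solution of \eqref{eq:mv}. If $\Ric\ge\lambda$ and \eqref{eq:semiconvex} holds with $\alpha>-\gamma^{-1}\lambda$, then $W$ is Lipschitz and \eqref{eq:mv} has exactly one weak solution.
\end{theorem}

\paragraph{Sphere $\Sp$.}
Now let $\M=\Sp$ with $n\ge2$, and let $W(x,y)=W(x\cdot y)$. A function is \emph{zonal} if it depends only on the coordinate $x_n$. Let $Y_l$ be the zonal spherical harmonic of degree $l$ with $\|Y_l\|_2=1$, and let $\hat W_l$ be the corresponding eigenvalue of $K$ (see Section~\ref{sec:L2}). The second result contains \cite[Theorem 1.3]{SS} and its detailed form in \cite[Section 4.2]{SS}.

\begin{theorem}[Bifurcations]\label{th:bif}
Let $k\ge1$ be such that $\hat W_k<0$ and $\hat W_l\ne\hat W_k$ for all other $l\ge1$. Then there is a smooth curve $t\mapsto(\rho_t,\gamma(t))\in C(\Sp)\times(0,\infty)$, defined near $t=0$, such that $\rho_t$ is a zonal Gibbs state at inverse temperature $\gamma(t)$ and
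\[
\gamma(0)=\gamma_k:=-\frac1{\hat W_k},\qquad \|\rho_t-1-tY_k\|_\infty=O(t^2).
\]
\end{theorem}

If $\hat W_l<0$ for some $l\ge1$, the \emph{point of linear stability} is $\gamma_\sharp:=-1/\min_{l\ge1}\hat W_l$.

\begin{assumption}[Resonance]\label{as:res}
We have $\hat W_l<0$ for some $l\ge1$. Moreover, there are $\delta\ge0$ and a linear combination $u$ of harmonics $Y_l$ with $l\ge1$ and $\hat W_l\le-(1-\delta)/\gamma_\sharp$ such that
\[
\|u\|_\infty\le1\qquad\text{and}\qquad 12\,\delta<\Big(\int u^3\,dm\Big)^2 .
\]
\end{assumption}

The combination is finite, since $\delta<1$ and $\hat W_l\to0$. The case $\delta=0$ is \cite[Assumption 1.4]{SS}. The relaxed resonance condition of \cite[Section 5.3]{SS} has $49$ in place of $12$, so it also implies Assumption~\ref{as:res}. The third result therefore contains \cite[Theorem 1.5]{SS} and its detailed form.

\begin{theorem}[Phase transitions]\label{th:pt}
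Under Assumption~\ref{as:res} there is $\gamma_c\in(0,\gamma_\sharp)$ such that
\begin{enumerate}
\item for $\gamma<\gamma_c$ the uniform state is the only minimizer of $\F_\gamma$;
\item for $\gamma=\gamma_c$ both the uniform state and a non-uniform Gibbs state are minimizers;
\item for $\gamma>\gamma_c$ minimizers exist, and all of them are non-uniform Gibbs states.
\end{enumerate}
In particular, $\gamma_c$ is a discontinuous transition point.
\end{theorem}

\subsection{Literature review}

\paragraph{Free energies on manifolds and mean-field limits.}
In \cite{SS}, as in \cite{CP} on the torus, minimizers are shown to be bounded by a truncation argument. We compare a minimizer with the right-hand side of \eqref{eq:gibbs}, which gives boundedness, positivity and the Euler--Lagrange equation in one step. Uniqueness in \cite{SS} rests on the geodesic convexity of the entropy in Wasserstein space \cite{Sturm}. We use a linear equation for $N$ particles instead. The idea that the Bakry--\'Emery condition \cite{BGLbook} can hold uniformly in $N$ is due to Malrieu \cite{Malrieu}; see \cite{AD} for related estimates on manifolds. The link between uniform logarithmic Sobolev inequalities and uniqueness of stationary states is developed in \cite{DGPS}. Comparing two measures through a Poisson equation is Stein's method, treated on manifolds in \cite{LLBF}.

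\paragraph{Bifurcations.}
The proof in \cite{SS} follows the one on the torus in \cite{CGPS}. It verifies the hypotheses of the Crandall--Rabinowitz theorem \cite{CR} for the normalized map \eqref{eq:gibbs} in $L_2$. This takes an index computation, a remainder estimate and the continuity of three Fr\'echet derivatives. On the circle, \cite{BBR} applies the same theorem to a quadratic system for the Fourier coefficients. We combine three familiar devices so that none of this verification is needed. We work with the potential, as in \cite{Niksirat}. We absorb the partition function into the parameter, as is customary for mean-field equations of Liouville type. Finally we divide by the amplitude, as in the original proof in \cite{CR}. A normalization of the eigenvector then removes the parameter, so the space does not have to be split.

\paragraph{Phase transitions.}
The established argument is that of Chayes and Panferov \cite{CP}. It constructs the transition point from uniqueness at high temperature and monotonicity in $\gamma$, and then proves that a continuous transition can occur only at $\gamma_\sharp$ \cite[Proposition 2.12]{CP}. The discontinuity results in \cite{CGPS,SS} rely on this criterion, and so do the recent ones in \cite{BBR,MR}. Coexistence of minimizers at a discontinuous transition is \cite[Proposition 2.13]{CP}. For the noisy transformer, the type of the transition is now known in every dimension \cite{MR2}. We keep the cubic competitor of \cite{CP,CGPS,SS} and replace the rest of the argument by Lemma~\ref{lem:key} and the maximization of a quotient. The splitting in that lemma is modelled on the renormalized fluctuations of Bardos, Golse and Levermore \cite{BGL}. The principle that a best constant is either spectral or attained is familiar from Rothaus's work on logarithmic Sobolev inequalities \cite{Rothaus}.

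\section{Compact Riemannian manifold}

In this section we prove Theorem~\ref{th:manifold}, which is the union of Propositions~\ref{prop:exist} and~\ref{prop:unique}. A dot denotes the Riemannian scalar product.

\begin{definition}[Weak solution]\label{def:weak}
Let $W\in H^1(\M\times\M)$. A probability density $\rho\in H^1(\M)$ is a weak solution of \eqref{eq:mv} if
\[
\int(\nabla\rho+\gamma\rho\, b)\cdot\nabla\psi\,dm=0\quad\text{for all }\psi\in H^1(\M),
\qquad b(x):=\int\nabla_xW(x,y)\rho(y)\,dm(y).
\]
\end{definition}

\subsection{Existence of minimizers}\label{sec:exist}

The probability measures on $\M$ form a compact metrizable space under weak convergence. On this space $\I$ is continuous, and $\E$ is convex and lower semicontinuous \cite[Lemma 1.4.3]{DE}. For probability densities $\rho$ and $\eta$, Jensen's inequality gives $\int\rho\log(\rho/\eta)\,dm\ge0$, with equality only if $\rho=\eta$.

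\begin{proposition}\label{prop:exist}
For every $\gamma>0$ the functional $\F_\gamma$ has a minimizer, and every minimizer is a Gibbs state. If $W\in H^1$, every Gibbs state is a weak solution.
\end{proposition}

\begin{proof}
A minimizer $\rho$ exists by compactness, and its entropy is finite. Let $\eta$ be the right-hand side of \eqref{eq:gibbs}, so that $\gamma K\rho+\log\eta$ is constant. By convexity of $\E$, for $s\in(0,1)$,
\begin{align*}
0&\le\gamma\F_\gamma\big(\rho+s(\eta-\rho)\big)-\gamma\F_\gamma(\rho)\\
&\le s\Big(\E(\eta)-\E(\rho)-\int(\eta-\rho)\log\eta\,dm\Big)+O(s^2)
=-s\int\rho\log\frac\rho\eta\,dm+O(s^2).
\end{align*}
Dividing by $s$ and letting $s\to0$ gives $\rho=\eta$.

Now let $W\in H^1$ and let $\rho$ be a Gibbs state. Since $\rho$ is bounded, $K\rho$ is a bounded $H^1$ function with gradient $b$. The chain rule in \eqref{eq:gibbs} gives $\rho\in H^1$ and $\nabla\rho=-\gamma\rho\,b$.
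\end{proof}

\begin{remark}
In \cite{SS} the entropy is also set to $+\infty$ on densities that vanish on a set of positive measure. Since Gibbs states are positive, both conventions give the same minimizers.
\end{remark}

\subsection{Uniqueness}

Let $U$ and $\Phi$ be smooth functions on a closed connected manifold, and let $L=\Delta-\nabla U\cdot\nabla$. By linear elliptic theory the equation $Lu=\Phi-c$ has a smooth solution, where $c$ is the mean of $\Phi$ with weight $e^{-U}$. Bochner's formula (see \cite{BGLbook}) states that
\[
\tfrac12L|\nabla u|^2=|\Hess u|^2+\nabla u\cdot\nabla Lu+(\Ric+\Hess U)(\nabla u,\nabla u).
\]
The left-hand side is non-positive at a maximum point of $|\nabla u|^2$. Hence
\begin{equation}\label{eq:grad}
\Ric+\Hess U\ge\kappa>0\quad\Longrightarrow\quad\|\nabla u\|_\infty\le\kappa^{-1}\|\nabla\Phi\|_\infty .
\end{equation}

The next lemma serves only to cover non-smooth kernels; for smooth $W$ take $W_N=W$. It is proved by mollification in Appendix~\ref{app}.

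\begin{lemma}\label{lem:smooth}
Assume \eqref{eq:semiconvex} and let $\alpha'<\alpha$. Then $W$ is Lipschitz, and there are smooth symmetric kernels $W_N$ and a constant $C$ such that $\Hess W_N\ge\alpha'$, $|\nabla W_N|\le C$, and $\nabla W_N\to\nabla W$ almost everywhere.
\end{lemma}

\begin{proposition}\label{prop:unique}
If $\Ric\ge\lambda$ and \eqref{eq:semiconvex} holds with $\lambda+\gamma\alpha>0$, then $W$ is Lipschitz and \eqref{eq:mv} has at most one weak solution.
\end{proposition}

\begin{proof}
Choose $\alpha'<\alpha$ with $\kappa:=\lambda+\gamma\alpha'>0$ and apply Lemma~\ref{lem:smooth}. Fix $\phi\in C^\infty(\M)$ and define on $\M^N$
\[
U=\frac{\gamma}{2N}\sum_{i,j=1}^NW_N(x_i,x_j),\qquad \Phi=\frac1N\sum_{i=1}^N\phi(x_i).
\]
Then $\Hess U(\xi,\xi)\ge\frac{\gamma\alpha'}{2N}\sum_{i,j}(|\xi_i|^2+|\xi_j|^2)=\gamma\alpha'|\xi|^2$, and $\Ric\ge\lambda$ on $\M^N$. By \eqref{eq:grad} there are a constant $c_N$ and a smooth function $u$ with
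\[
\Delta u-\nabla U\cdot\nabla u=\Phi-c_N,\qquad \|\nabla u\|_\infty\le\frac{\|\nabla\phi\|_\infty}{\kappa\sqrt N}.
\]

Let $\rho$ be any weak solution and put $B=\gamma\,(b(x_1),\dots,b(x_N))$. Testing the equation with $u$ in each variable separately gives $\int(\Delta u-B\cdot\nabla u)\,d\rho^{\otimes N}=0$. Also $\nabla_{x_i}U=\frac\gamma N\sum_j\nabla_xW_N(x_i,x_j)$. The Cauchy--Schwarz inequality and the symmetry in the variables now give
\begin{align*}
\Big|\int\phi\,d\rho-c_N\Big|&=\Big|\int(B-\nabla U)\cdot\nabla u\,d\rho^{\otimes N}\Big|\\
&\le\frac{\gamma\|\nabla\phi\|_\infty}{\kappa}\,\Big\|b(x_1)-\frac1N\sum_{j=1}^N\nabla_xW_N(x_1,x_j)\Big\|_{L_2(\rho^{\otimes N})}.
\end{align*}
Define $b_N$ like $b$, with $W_N$ in place of $W$. The $N$ fields $\nabla_xW_N(x_1,x_j)-b_N(x_1)$ are bounded by $2C$. They are pairwise orthogonal in $L_2(\rho^{\otimes N})$, as one sees by integrating first in the variable with the larger index. So the last norm is at most $\|b-b_N\|_{L_2(\rho)}+2C/\sqrt N$, which tends to zero by dominated convergence. Thus $\int\phi\,d\rho=\lim c_N$. The numbers $c_N$ do not depend on $\rho$ and $\phi$ is arbitrary, so $\rho$ is unique.
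\end{proof}

\section{The structure of \texorpdfstring{$L_2(\Sp)$}{L2 on the sphere}}\label{sec:L2}

From now on $\M=\Sp$ and $W(x,y)=W(x\cdot y)$. We use two classical facts \cite[Chapters 1 and 2]{DX}; for $n=2$ they are statements about Fourier series.
\begin{itemize}
\item The space $L_2(\Sp)$ is the orthogonal sum of the spaces $\mathcal H_l$ of spherical harmonics of degree $l\ge0$. The functions $Y_l\in\mathcal H_l$, with $Y_0=1$, form an orthonormal basis of the subspace $L_2^s$ of zonal functions.
\item (Funk--Hecke formula.) The operator $K$ acts on $\mathcal H_l$ as multiplication by
\[
\hat W_l=\frac1{Y_l(e_n)}\int W(x_n)Y_l(x)\,dm(x),\qquad e_n=(0,\dots,0,1).
\]
\end{itemize}
Since $W$ is continuous, $K$ maps $L_2$ into $C(\Sp)$ and is a Hilbert--Schmidt operator. In particular $\hat W_l\to0$. The numbers $\hat W_l$ and $\gamma$ are the same as in \cite{SS}, whose densities are ours divided by the area of the sphere.

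Subtracting a constant from $W$ does not change the Gibbs states, the minimizers, or the $\hat W_l$ with $l\ge1$. We therefore assume for the rest of the paper that $\hat W_0=0$, that is,
\begin{equation}\label{eq:K1}
K1=0.
\end{equation}

\section{Sphere: Bifurcation analysis}

\subsection{Reduction to an eigenvalue problem}

Suppose that a continuous function $v$ and a number $\theta<0$ satisfy
\begin{equation}\label{eq:eig}
Ke^v=\theta v .
\end{equation}
Put $Z=\int e^v\,dm$, $\rho=e^v/Z$ and $\gamma=-Z/\theta$. Then $-\gamma K\rho=v$, so $\rho$ is a Gibbs state at inverse temperature $\gamma$. It is therefore enough to solve \eqref{eq:eig}. We look for a solution of the form $v=tw$, $\theta=\hat W_k\langle w,Y_k\rangle$, which leaves $w$ as the only unknown.

We use the implicit function theorem in the following form \cite[\S15]{Deimling}. Let $X$ be a Banach space and let $G:\R\times X\to X$ be smooth, with $G(0,w_0)=0$ and $D_wG(0,w_0)$ bijective. Then there is a smooth curve $t\mapsto w_t$ through $w_0$ with $G(t,w_t)=0$ for small $|t|$.

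\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{th:bif}]
Write $a=\hat W_k$ and $Y=Y_k$. Let $X$ be the Banach algebra of continuous zonal functions with the supremum norm, and define
\[
G(t,w)=K\Big(\frac{e^{tw}-1}{t}\Big)-a\langle w,Y\rangle w,
\qquad \frac{e^{tw}-1}{t}:=\sum_{j\ge1}\frac{t^{j-1}w^j}{j!}.
\]
The map $G:\R\times X\to X$ is an everywhere convergent power series, hence smooth. We have $G(0,Y)=0$, and $A:=D_wG(0,Y)$ is given by
\[
Af=Kf-af-a\langle f,Y\rangle Y.
\]
This operator is diagonal in the basis $(Y_l)_{l\ge0}$, with entry $-a$ for $l=k$ and entries $\hat W_l-a$ for $l\ne k$. The entries are non-zero and converge to $-a\ne0$, so $A$ is a bijection of $L_2^s$. Since $A+a$ maps $L_2^s$ into $X$, the relation $Af\in X$ forces $f\in X$. Thus $A$ is also a bijection of $X$.

We obtain a smooth curve $w_t=Y+O(t)$ in $X$ with $G(t,w_t)=0$. Multiplying by $t$ and using \eqref{eq:K1} gives \eqref{eq:eig} with $v=tw_t$ and $\theta=a\langle w_t,Y\rangle=a+O(t)$, which is negative for small $|t|$. Since $\int Y\,dm=0$, we have $Z=1+O(t^2)$. Hence
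\[
\rho_t=\frac{e^{tw_t}}Z=1+tY+O(t^2),\qquad \gamma(t)=-\frac Z\theta=-\frac1a+O(t).\qedhere
\]
\end{proof}

\begin{remark}
As $\rho_t\ne1$ for small $t\ne0$, the pair $(1,\gamma_k)$ is a bifurcation point in the usual sense: it is a limit of non-uniform solutions. The definition displayed in \cite[Section 4.1]{SS} also lists $\gamma\ne\gamma_k$. The abstract theorem applied there does not exclude a constant $\gamma(t)$, and in general neither do we. However, pairing $G(t,w_t)=0$ with $Y$ gives $\gamma'(0)=-\frac12\gamma_k\int Y_k^3\,dm$, so $\gamma(t)$ is non-constant whenever this integral is non-zero.
\end{remark}

\section{Sphere: Phase transitions}

\subsection{Background}

We use the terminology of \cite{CP,CGPS,SS}.

\begin{definition}[Transition point]
A number $\gamma_c>0$ is a \emph{transition point} if the uniform state is the only minimizer of $\F_\gamma$ for $\gamma<\gamma_c$ and is a minimizer for $\gamma=\gamma_c$, while a non-uniform positive minimizer exists for each $\gamma>\gamma_c$. It is \emph{continuous} if the minimizer at $\gamma_c$ is unique and every family of minimizers tends to $1$ in $L_1$ as $\gamma\downarrow\gamma_c$. Otherwise it is \emph{discontinuous}.
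\end{definition}

By \eqref{eq:K1} we have $\F_\gamma(1)=0$. For a probability density $\rho=1+f$,
\[
\I(\rho)=\tfrac12\langle f,Kf\rangle,\qquad \E(\rho)=\int h(f)\,dm,\qquad h(s):=(1+s)\log(1+s)-s.
\]
If $\rho\ne1$ has finite entropy, then $\E(\rho)>0$ and
\begin{equation}\label{eq:ratio}
\F_\gamma(\rho)=\E(\rho)\big(\gamma^{-1}-R(\rho)\big),\qquad R(\rho):=-\frac{\I(\rho)}{\E(\rho)}.
\end{equation}
We show that $R$ attains its supremum and that $\gamma_c=1/\max R$.

\subsection{Stability of the uniform state}

The following lemma says that densities of small entropy cannot do much better than the linear theory predicts. It holds for all densities of finite entropy, so no information about minimizers is needed.

\begin{lemma}\label{lem:key}
Let $\hat W_l<0$ for some $l\ge1$. If $0<\E(\rho)<\infty$, then
\[
R(\rho)\le\gamma_\sharp^{-1}+2\|W\|_\infty\Big(\sqrt{2\E(\rho)}+\E(\rho)\Big).
\]
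\end{lemma}

\begin{proof}
Write $E=\E(\rho)$ and split $f=\rho-1$ as $f=g+r$ with $g=f/(1+|f|)$. By Taylor's formula,
\[
g^2\le|r|=\frac{f^2}{1+|f|}\le2f^2\int_0^1\frac{1-\tau}{1+\tau f}\,d\tau=2h(f).
\]
Hence $\|g\|_1^2\le\|g\|_2^2\le\|r\|_1\le2E$. All eigenvalues of $K$ are at least $-\gamma_\sharp^{-1}$, so
\[
-2\I(\rho)=-\langle g,Kg\rangle-\langle 2g+r,Kr\rangle
\le\gamma_\sharp^{-1}\,2E+\|W\|_\infty\big(2\sqrt{2E}+2E\big)\,2E .
\]
Divide by $2E$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{th:pt}]
\textbf{A competitor.} Take $u$ and $\delta$ from Assumption~\ref{as:res}. Changing the sign of $u$ if necessary, we have $\mu:=\int u^3\,dm\in(0,1]$. Put $\varepsilon=\mu/2$ and $\rho_0=1+\varepsilon u$. For $|s|\le\frac12$,
\[
h(s)=\sum_{j\ge2}\frac{(-s)^j}{j(j-1)}\le\frac{s^2}2-\frac{s^3}6+\frac{s^4}6 .
\]
Together with $\gamma_\sharp\langle u,Ku\rangle\le-(1-\delta)\|u\|_2^2$ and $|u|\le1$, this gives
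\[
\gamma_\sharp\F_{\gamma_\sharp}(\rho_0)\le\varepsilon^2\Big(\frac\delta2-\frac{\varepsilon\mu}6+\frac{\varepsilon^2}6\Big)=\frac{\varepsilon^2}{24}\,(12\delta-\mu^2)<0 .
\]
By \eqref{eq:ratio}, $R(\rho_0)>\gamma_\sharp^{-1}$.

\smallskip\noindent
\textbf{The supremum of $R$ is attained.} Choose $\rho_j$ with $R(\rho_0)\le R(\rho_j)\to\sup R$. By Lemma~\ref{lem:key} there is $E_0>0$ with $\E(\rho_j)\ge E_0$ for all $j$. Since $\I$ is bounded, $\sup R$ is finite, and so
\[
\gamma_c:=1/\sup R\in(0,\gamma_\sharp).
\]
Pass to a subsequence that converges weakly to some $\rho_*$. As $\I$ is continuous and $\E$ is lower semicontinuous,
\[
-\I(\rho_*)=\lim R(\rho_j)\E(\rho_j)\ge E_0/\gamma_c>0,
\qquad \E(\rho_*)\le\lim\E(\rho_j)=-\gamma_c\,\I(\rho_*).
\]
The first relation shows that $\rho_*\ne1$. The second shows that $\E(\rho_*)<\infty$ and $R(\rho_*)=1/\gamma_c$.

\smallskip\noindent
\textbf{Conclusion.} We read off the three claims from \eqref{eq:ratio} and $\F_\gamma(1)=0$. For $\gamma<\gamma_c$ we have $\F_\gamma(\rho)>0$ for all $\rho\ne1$. For $\gamma=\gamma_c$ we have $\F_\gamma\ge0$, with equality at $1$ and at $\rho_*$. For $\gamma>\gamma_c$ we have $\F_\gamma(\rho_*)<0$, so the uniform state is not a minimizer. In every case minimizers exist and are Gibbs states by Proposition~\ref{prop:exist}.
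\end{proof}

\begin{remark}[The minimizers jump]
The second requirement for a continuous transition fails as well. A minimizer $\rho$ at $\gamma\in(\gamma_c,\gamma_\sharp)$ satisfies $R(\rho)\ge\gamma^{-1}$. By Lemma~\ref{lem:key} its entropy stays bounded away from zero as $\gamma\downarrow\gamma_c$. So does $\|\rho-1\|_1$, because $\E(\rho)\le-\gamma\I(\rho)\le\frac\gamma2\|W\|_\infty\|\rho-1\|_1^2$.
\end{remark}

\section{Example}

Consider the Maier--Saupe kernel $W(x,y)=\frac1n-(x\cdot y)^2$. Its only non-zero coefficient is $\hat W_2=-\frac{2}{n(n+2)}$. Theorem~\ref{th:bif} gives a branch at $\gamma_2=\gamma_\sharp=n(n+2)/2$. The harmonic $u=x_n^2-\frac1n$ satisfies $|u|\le1$ and
\[
\int u^3\,dm=\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)} .
\]
For $n\ge3$, Theorem~\ref{th:pt} with $\delta=0$ therefore recovers the known discontinuous transition below $\gamma_\sharp$.

\appendix

\section{Proof of Lemma~\ref{lem:smooth}}\label{app}

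Smoothing results of this type go back to Greene and Wu \cite{GW}. We give a direct proof.

\begin{proof}
\textbf{Lipschitz bound.} For a geodesic $c$ of $\M\times\M$ let $\psi(t)=W(c(t))-\frac\alpha2|\dot c|^2t^2$. By \eqref{eq:semiconvex}, for $\varepsilon>0$ and any affine function $\ell$, the continuous function $\psi(t)+\varepsilon t^2-\ell(t)$ has no local maximum. Hence $\psi$ is convex. If $|\dot c|=1$, convexity on $[-1,1]$ bounds the one-sided derivatives of $W\circ c$ at $0$ by $2\|W\|_\infty+|\alpha|/2$. Since $c$ is arbitrary, $W$ is Lipschitz.

\smallskip\noindent
\textbf{Mollification.} Embed $\M\times\M$ smoothly in some $\R^D$, and let $\pi$ be a smooth retraction onto it from a neighbourhood. With a standard mollifier $\eta_\varepsilon$ supported in $\{|s|\le\varepsilon\}$, put
\[
W^\varepsilon(z)=\int_{\R^D}W(\pi(z+s))\,\eta_\varepsilon(s)\,ds .
\]
For small $\varepsilon$ these functions are smooth and uniformly Lipschitz, and they converge uniformly to $W$.

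Let $c$ be a unit speed geodesic. Let $c_s$ be the geodesic that has the same position and velocity at $t=0$ as the curve $\pi(c(t)+s)$. The difference $\pi(c(t)+s)-c_s(t)$ is smooth in $s$, $t$ and the initial data of $c$. It vanishes for $s=0$, and it vanishes together with its $t$-derivative at $t=0$. It is therefore $O(|s|t^2)$, uniformly in $c$ and $|t|\le1$. Also $|\dot c_s|^2=1+O(|s|)$. Convexity along $c_s$ and the Lipschitz bound give
\[
W(\pi(c(t)+s))+W(\pi(c(-t)+s))-2W(\pi(c(0)+s))\ge(\alpha-C'|s|)\,t^2
\]
with a constant $C'$. Averaging over $s$ yields $\Hess W^\varepsilon\ge\alpha-C'\varepsilon$.

\smallskip\noindent
\textbf{Convergence of gradients.} By the Hessian bound and uniform convergence, every limit point $p$ of $\nabla W^\varepsilon(z)$ as $\varepsilon\to0$ satisfies $W(\exp_z\xi)\ge W(z)+p\cdot\xi+\frac\alpha2|\xi|^2$ for all $\xi$. So $p=\nabla W(z)$ whenever $W$ is differentiable at $z$, which by Rademacher's theorem holds almost everywhere. It remains to take $W_N(x,y)=\frac12\big(W^{\varepsilon_N}(x,y)+W^{\varepsilon_N}(y,x)\big)$ with small $\varepsilon_N\to0$ such that $C'\varepsilon_N\le\alpha-\alpha'$.
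\end{proof}

\end{document}
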